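\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
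\newcommand{\FF}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Zt}{\mathcal{Z}}
\newcommand{\Ch}{\mathcal{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Obar}{\overline{\OO}}
\newcommand{\FP}{\mathrm{FP}_\infty}
\newcommand{\half}{\tfrac12}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{\bf Invariant measures and exceptional zeros of\\ $\boldsymbol{p}$-adic L-functions of automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a cuspidal automorphic representation of $\GL_2$ over a number field $F$, of weight 2 and ordinary at $p$. We give a short proof of Deppe's theorem that $\pi$ has a multi-variable $p$-adic L-function, whose vanishing order at the origin is at least the number of Steinberg primes above $p$. In particular, we recover the lower bound for the exceptional zeros of modular elliptic curves over any number field.

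The comparison theorem for free resolutions turns the periods of $\pi$ into bounded measures on $F\otimes\QQ_p$ that are invariant under a group of $p$-units. The vanishing then follows from one inclusion--exclusion identity.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\pi$ be a cuspidal automorphic representation of $\GL_2$ over a number field $F$, with any central character. Suppose that it has weight 2 at infinity and is ordinary at all places above a prime $p$. Write $\GG_p$ for the Galois group over $F$ of the largest abelian extension unramified away from $p$ and $\infty$. The twisted central values of $\pi$ determine a distribution $\mu_\pi$ on $\GG_p$ through the {\it interpolation property}
\[
\int_{\GG_p}\chi\,d\mu_\pi=\tau(\chi)\prod_{\p|p}e(\pi_\p,\chi_\p)\cdot L(\half,\pi\otimes\chi),
\]
where $\chi$ runs through the characters of finite order. The Gauss sum $\tau$ and the Euler factors $e$ are defined in chapter \ref{local}. There are two things to prove. First, $\mu_\pi$ is a $p$-adic measure, so that one can form
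\[
L_p(\ul s,\pi)=\int_{\GG_p}\prod_{i=1}^t\exp_p(s_i\ell_i(\gamma))\,\mu_\pi(d\gamma)\qquad(\ul s\in\ZZ_p^t),
\]
with one homomorphism $\ell_i$ for each of $t$ independent $\ZZ_p$-extensions of $F$. Second, this function vanishes at $\ul s=\ul 0$ to order at least $n$, the number of $\p|p$ at which $\pi_\p$ is the Steinberg representation.

Haran \cite{Haran} constructed the measure when $\pi$ is spherical above $p$ and has trivial central character. Spie{\ss} \cite{Sp} proved both statements for totally real $F$ and trivial central character, and Deppe \cite{De} treated the general case. (If the central character is non-trivial above $p$, the Euler factor in \cite{De} needs a correction; see remark \ref{compare}.) The simplest earlier proof of the vanishing known to us is that of Bergunde and Gehrmann \cite{BG}, which rests on work of Dasgupta and Spie{\ss} \cite{DS}. It is written for $\PGL_2$ over totally real fields, and the authors note that it extends to other number fields.

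All three proofs of the vanishing express the L-function as the cap product of a cohomology class of $\pi$ with a homology class of $\chi$. They then show that the first class is integral, and that the second is divisible to order $n$. In \cite{DS} and \cite{BG}, the divisibility comes from a cup product of local cocycles and a comparison of fundamental classes of $S$-unit groups.\\

Here we prove both statements without these classes. Let $T\cong\ZZ^n$ be a group of $p$-units with one generator for each Steinberg prime. We show that $\mu_\pi$ is a finite sum of direct images of
\begin{center}
{\it $T$-invariant $p$-adic measures on $F_p=F\otimes\QQ_p$,}
\end{center}
each restricted to a product of annuli. This gives the first statement at once, and the second after a few lines of algebra.

For $F=\QQ$, such a measure is provided by the usual modular symbols. In general, periods are only available for test functions that are invariant under the global units. Extending them by averaging over the units introduces powers of $p$ in the denominators. Instead, we let $T$ act {\it trivially} on the chains of the unit torus. With coefficients in the test functions, these chains still form a free resolution. Hence they map to a resolution of finite type coming from $\GL_2(F)$, on which there are only finitely many periods. This is proposition \ref{key}, the new step of the proof.

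As a result, we need no cup or cap products, spectral sequences or base change theorems. We also need no integral model of $\pi_\p$, and spherical and special primes are treated alike. The inputs are the finiteness properties of arithmetic groups and the standard theory of cusp forms on $\GL_2$. The supplementary fact that $L_p$ has values in a one-dimensional space is deduced from the classical algebraicity of L-values, where \cite{De} quotes Harder's multiplicity one theorem. Neither boundedness nor vanishing depends on it.\\

The paper is arranged as follows. Chapter \ref{prelim} recalls measures and resolutions. In chapter \ref{local} we attach to $\pi_\p$ a module with one generator and one Hecke relation, and compute a zeta integral. Chapter \ref{global} constructs invariant measures and proves that they have exceptional zeros; it does not involve automorphic forms. In chapter \ref{Lfunctions} we apply this to $\pi$.\\

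If $\pi$ belongs to an elliptic curve $E$ over $F$, then $n$ counts the primes above $p$ of split multiplicative reduction, and we obtain
\[
\ord_{\ul s=\ul 0}L_p(E,\ul s)\ge n .
\]
This is the first part of the {\it exceptional zero conjecture}, which goes back to Mazur, Tate and Teitelbaum \cite{MTT}. The second part, a formula for the $n$-th derivatives, is left as a conjecture in \cite{De} and is not considered here.\\

{\it Sources.} Several ingredients are due to Spie{\ss} \cite{Sp} and were carried over to general $F$ in \cite{De}: extending the distribution across $0\in F_\p$, the freeness in lemma \ref{free}, integrating between cusps in one variable, and deriving boundedness from finiteness properties of arithmetic groups. Proposition \ref{key} replaces, on the level of chains, both their integrality argument and their coinflation isomorphism. Proposition \ref{zeros} is a multiplicative form of Spie{\ss}' induction; its identity is of a kind familiar from Darmon's work over $\QQ$ \cite{Da}. The presentation in section \ref{hecke} is the rank one case of resolutions studied in \cite{KS} and \cite{Ol}, and Gehrmann \cite{Ge} has used such resolutions to prove boundedness. All that we need of these ingredients is proved below.

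\section{Preliminaries}\label{prelim}

We view $\Qbar$ as a subfield of both $\CC$ and $\CC_p$, and write $\Obar$ for its ring of $p$-integral elements. The letter $R$ stands for the intersection of $\Obar$ with a sufficiently large number field. We put $G=\GL_2$, with center $Z$, and abbreviate $[y]:=\mat y001$.

For a second countable, locally compact, totally disconnected space $X$, let $C_c^0(X,R)$ be the module of locally constant functions with compact support. It is free over $R$, as one sees by taking finer and finer partitions. For compact $X$, the same holds for its quotient by the constants. Groups act on functions by $(yf)(x)=f(y^{-1}x)$.

\subsection{$p$-adic measures}

A {\it distribution} on $X$ is a linear form $\lambda$ on $C_c^0(X,\CC)$. It is a {\it $p$-adic measure} if its values on the compact open sets lie in a finitely generated $\Obar$-module $L\subseteq\CC$. In that case, give the finite-dimensional space $V=\Qbar L\otimes_{\Qbar}\CC_p$ a non-archimedean norm whose unit ball contains $L$. By continuity, $\lambda$ then integrates every continuous $f:X\to\CC_p$ with compact support, with values in $V$, and
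\begin{equation}\label{bound}
\Bigl\|\int f\,d\lambda\Bigr\|\le\sup|f|_p .
\end{equation}

\subsection{Resolutions}

Let $\Gamma$ be a group. An $R[\Gamma]$-module is {\it of type $\FP$} if it has a resolution by finitely generated free $R[\Gamma]$-modules. We use three standard facts.
\begin{itemize}
\item[(R1)] Given a free resolution of $A$ and any resolution of $A'$, each homomorphism $A\to A'$ lifts to a chain map, and any two lifts are homotopic (\cite{Br}, I.7).
\item[(R2)] If two terms of a short exact sequence are of type $\FP$, so is the third (\cite{Bi}, \S1). Induction from a subgroup preserves type $\FP$.
\item[(R3)] If $\Gamma$ is an arithmetic group, then $\ZZ$ has a resolution by finitely generated free $\ZZ[\Gamma]$-modules (\cite{BS}, \S11; \cite{Br}, VIII.9). By tensoring, every $R[\Gamma]$-module that is free of rank one over $R$ is of type $\FP$.
\end{itemize}
We write $\Ch_\bullet(Y)$ for the complex of smooth singular chains of a manifold $Y$. If $Y$ is contractible, then $\Ch_\bullet(Y)\otimes A$ is a resolution of $A$, for every module $A$.

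\section{Local results}\label{local}

In this chapter $F$ is a finite extension of $\QQ_p$. Its ring of integers is $\OO$, with unit group $U$, maximal ideal $\p=(\varpi)$ and residue field of order $q$. We fix an additive character $\psi$ that is trivial on $\OO$ but not on $\p^{-1}$. The Haar measures $dx$ and $d^\times x$ give volume 1 to $\OO$ and $U$, respectively, and $|\varpi|=q^{-1}$.

\subsection{Gauss sums}\label{gauss}

For a quasi-character $\chi$ of $F^*$ with conductor $\p^c$, put
\[
g_k:=\int_{\varpi^kU}\chi(z)\psi(z)\,dz\qquad(k\in\ZZ).
\]
These integrals are given by orthogonality of characters. If $c>0$, then $g_k=0$ for $k\ne-c$, and the {\it Gauss sum} is $\tau(\chi):=g_{-c}$. If $c=0$, we put $\tau(\chi):=1$, and we have
\[
g_k=(1-q^{-1})(\chi(\varpi)/q)^k\quad(k\ge0),\qquad g_{-1}=-\chi(\varpi)^{-1},\qquad g_k=0\quad(k\le-2).
\]

\subsection{Ordinary representations of $\GL_2(F)$}

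Let $\pi$ be an irreducible unramified principal series representation, or an unramified twist of the Steinberg representation (the {\it special} case). We assume that its central character has finite order. Write
\[
L(s,\pi)^{-1}=(1-\alpha q^{-s-1/2})(1-\beta q^{-s-1/2}),
\]
with $\beta=0$ in the special case. The Steinberg representation itself has $\alpha=1$.

\begin{defi}\label{ordinary}
We call $\pi$ {\it ordinary} if $\alpha$ can be chosen in $\Obar^*$, and we then make this choice. For $\chi$ of conductor $\p^c$ we put
\[
e(\pi,\chi):=\begin{cases}
\bigl(1-\alpha^{-1}\chi(\varpi)^{-1}\bigr)\bigl(1-\beta\chi(\varpi)q^{-1}\bigr),&c=0,\\
\alpha^{-c},&c>0.
\end{cases}
\]
\end{defi}

Let $\pi$ be ordinary, and let $R$ contain $\alpha$ and the values of the central character. We realize $\pi$ in its Kirillov model (\cite{JL}, \S2). So its vectors are functions $\phi$ on $F^*$, and $\mat ab01\phi(y)=\psi(by)\phi(ay)$. Put
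\[
\Zt(\phi,\chi):=\int_{F^*}\phi(y)\chi(y)\,d^\times y .
\]
The new vector $\xi^0$ is the $U$-invariant function with $\Zt(\xi^0,\chi)=L(\half,\pi\otimes\chi)$ for unramified $\chi$ (\cite{JL}, \S3; \cite{Ca}). It is fixed by $G(\OO)$ in the spherical case, and by the Iwahori subgroup $K_0(\p)$ in the special case. In both cases $K_0(\p)$ therefore fixes
\[
\xi:=\xi^0-\beta q^{-1}[\varpi^{-1}]\xi^0,\qquad\text{that is,}\quad \xi(y)=(\alpha/q)^{\ord y}\,1_\OO(y).
\]
Put $\gamma_b:=\mat\varpi b01$. The explicit formula shows that
\begin{equation}\label{eigen}
\sum_{b\in\OO/\p}\gamma_b\,\xi=\alpha\,\xi .
\end{equation}

\subsection{Hecke structure of the Bruhat-Tits tree}\label{hecke}

Let $P:=R[G(F)]\otimes_{R[K_0(\p)Z(F)]}R\xi$, with generator $\mathbf e:=1\otimes\xi$. Since $K_0(\p)\gamma_0K_0(\p)$ is the disjoint union of the cosets $\gamma_bK_0(\p)$, there is a $G(F)$-endomorphism $\UU$ of $P$ with $\UU\mathbf e=\sum_b\gamma_b\mathbf e$. We define
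\[
M:=P/(\UU-\alpha)P .
\]
By \eqref{eigen}, $\mathbf e\mapsto\xi$ gives a $G(F)$-map $M\to\pi$. We will not need to know its kernel.

\begin{lemma}\label{injective}
For every $R$-module $A$, the map $\UU-\alpha$ is injective on $P\otimes_RA$.
\end{lemma}

\begin{proof}
The module $P\otimes_R A$ is a direct sum of copies of $A$ indexed by $G(F)/K_0(\p)Z(F)$, the set of oriented edges of the Bruhat-Tits tree. The trivial coset is the edge from $\OO\oplus\p$ to $\OO^2$, and the $\gamma_b$ carry it to the $q$ edges that continue it without backtracking. Suppose that $\UU f=\alpha f$. As $\alpha$ is a unit, every edge in the support of $f$ continues another edge in that support. A finite set of edges of a tree with this property is empty.
\end{proof}

\subsection{Local distributions}

We define $\delta:C_c^0(F,R)\to M$ on balls by
\[
\delta(1_{b+a\OO}):=\alpha^{-\ord a}\mat ab01\mathbf e .
\]
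The right-hand side depends only on the ball, because $\mat U\OO01\subseteq K_0(\p)$. It is additive when a ball is divided into its $q$ largest proper sub-balls, because $\UU=\alpha$ on $M$. So $\delta$ is well-defined, and visibly
\begin{equation}\label{equivariance}
[y]\,\delta(f)=\alpha^{\ord y}\,\delta(yf)\qquad(y\in F^*).
\end{equation}
Let $\xi_f\in\pi$ be the image of $\delta(f)$. We extend $f\mapsto\xi_f$ linearly to $C_c^0(F,\CC)$.

\begin{proposition}\label{zeta}
Let $\chi$ be a quasi-character with $|\chi(\varpi)|$ sufficiently small, and let $f=\chi\cdot1_{\varpi^jU}$. Then
\[
\Zt(\xi_f,\chi)=\alpha^{-j}\,\tau(\chi)\,e(\pi,\chi)\,L(\half,\pi\otimes\chi).
\]
\end{proposition}

\begin{proof}
For every test function $f$ we have
\[
\xi_f(y)=\alpha^{\ord y}\,|y|\int_Ff(z)\psi(zy)\,dz ,
\]
since for $f=1_{b+a\OO}$ both sides equal $\alpha^{\ord y}|ay|\,\psi(by)1_\OO(ay)$. For the given $f$ and $\ord y=k$, this says $\xi_f(y)\chi(y)=\alpha^kg_{k+j}$. Hence $\Zt(\xi_f,\chi)=\alpha^{-j}\sum_k\alpha^kg_k$. If $c>0$, the sum is $\alpha^{-c}\tau(\chi)$ and the L-factor is 1. If $c=0$, the sum is
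\[
\frac{1-\alpha^{-1}\chi(\varpi)^{-1}}{1-\alpha\chi(\varpi)q^{-1}}=e(\pi,\chi)\,L(\half,\pi\otimes\chi).\qedhere
\]
\end{proof}

\section{Invariant measures}\label{global}

\subsection{Definitions}

From here on, $F$ is a number field with $d+1$ infinite places and narrow class number $h$. Fix a torsion-free subgroup $E'\cong\ZZ^d$ of finite index in its group of totally positive units.

Divide the primes above $p$ into two sets $S_1$ and $S_2$, and put $n:=\#S_1$. For $\p\in S_1$, let $t_\p$ be a totally positive generator of $\p^h$. These elements generate a group $T\cong\ZZ^n$, and $E'\times T$ is a subgroup of $F^*$. It acts by multiplication on $F_p=\prod_{\p|p}F_\p$, and so on
\[
\Cc:=C_c^0(F_p,R)=\bigotimes_{\p|p}C_c^0(F_\p,R).
\]
Finally, we put
\[
\FF_\p:=\OO_\p\setminus t_\p\OO_\p\quad(\p\in S_1),\qquad\FF_\p:=\OO_\p^*\quad(\p\in S_2),\qquad\FF:=\prod_{\p|p}\FF_\p .
\]

\begin{lemma}\label{free}
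$\Cc$ is a free $R[T]$-module.
\end{lemma}

\begin{proof}
Let $\p\in S_1$. A function in $C_c^0(F_\p,R)$ is constant on almost all of the annuli $t_\p^k\FF_\p$. Restriction to the annuli thus gives an exact sequence
\[
0\to\bigoplus_{k\in\ZZ}R\cdot1_{t_\p^k\OO_\p}\to C_c^0(F_\p,R)\to\bigoplus_{k\in\ZZ}C_c^0(t_\p^k\FF_\p,R)/R\to0 .
\]
The outer terms are graded by $k$, with $R$-free components. The element $t_\p$ raises the degree by one. The other generators of $T$ are units at $\p$ and preserve the degree. Taking the tensor product, we get a finite $T$-stable filtration of $\Cc$ whose quotients are graded by $\ZZ^n$, with $R$-free components that $T$ permutes simply transitively. These quotients are free over $R[T]$, hence so is $\Cc$.
\end{proof}

\subsection{Construction of the measures}

Suppose that we are given:
\begin{itemize}
\item a group $\Gamma\supseteq E'\times T$, acting smoothly on a contractible manifold $\HH$;
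\item an $E'$-stable submanifold $Y\cong\RR^d$ of $\HH$, on which $E'$ acts as a lattice of translations;
\item an $R[\Gamma]$-module $N$ of type $\FP$, and an $R[E'\times T]$-linear map $\iota:\Cc\to N$;
\item a $\Gamma$-invariant $R$-linear map $\kappa:\Ch_d(\HH)\otimes N\to\CC$ that vanishes on boundaries.
\end{itemize}
Let $D\in\Ch_d(Y)$ be a chain whose image in the torus $Y/E'$ is a fundamental cycle.

\begin{proposition}\label{key}
There is a $T$-invariant $p$-adic measure $\lambda$ on $F_p$ such that
\[
\int f\,d\lambda=\kappa(D\otimes\iota f)\qquad\text{for all $E'$-invariant }f\in\Cc .
\]
\end{proposition}

\begin{proof}
On $\Ch_\bullet(Y)\otimes\Cc$, let $E'$ act diagonally, and let $T$ act {\it on the second factor only}. Each term is a direct sum of copies of $\ZZ[E']\otimes\Cc\cong\Ind_T^{E'\times T}\Cc$. By lemma \ref{free}, this complex is therefore a free $R[E'\times T]$-resolution of $\Cc$.

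Let $Q_\bullet$ be a resolution of $N$ by finitely generated free $R[\Gamma]$-modules. By (R1) there are chain maps
\[
\Ch_\bullet(Y)\otimes\Cc\xrightarrow{\ v\ }Q_\bullet\xrightarrow{\ u\ }\Ch_\bullet(\HH)\otimes N,
\]
where $v$ is $(E'\times T)$-equivariant and lifts $\iota$, and $u$ is $\Gamma$-equivariant and lifts the identity. Define
\[
\int f\,d\lambda:=\kappa uv(D\otimes f)\qquad(f\in\Cc).
\]
This is $T$-invariant, since $D\otimes tf=t(D\otimes f)$ for $t\in T$. Its values lie in the $R$-module spanned by the images under $\kappa u$ of the finitely many $R[\Gamma]$-generators of $Q_d$. So $\lambda$ is a $p$-adic measure.

The inclusion $Y\subseteq\HH$ and the map $\iota$ give a second $E'$-equivariant chain map $\Ch_\bullet(Y)\otimes\Cc\to\Ch_\bullet(\HH)\otimes N$ lifting $\iota$. By (R1), it is joined to $uv$ by an $E'$-equivariant homotopy $H$. As $\kappa$ vanishes on boundaries,
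\[
\int f\,d\lambda-\kappa(D\otimes\iota f)=\kappa H(\partial D\otimes f).
\]
Since $D$ is a cycle modulo $E'$, we can write $\partial D=\sum_i(\epsilon_i-1)D_i$ with $\epsilon_i\in E'$. If $f$ is $E'$-invariant, then $\partial D\otimes f=\sum_i(\epsilon_i-1)(D_i\otimes f)$, and this is killed by the $E'$-invariant map $\kappa H$.
\end{proof}

\subsection{Exceptional zeros}

\begin{proposition}\label{zeros}
Let $\lambda$ be a $T$-invariant $p$-adic measure on $F_p$, with a norm as in \eqref{bound}. Let $\chi=\prod_\p\chi_\p:F_p^*\to\CC_p^*$ be a continuous character with $\sup|\chi-1|_p\le\varepsilon\le1$. Then
\[
\Bigl\|\int_\FF\chi\,d\lambda\Bigr\|\le\varepsilon^n .
\]
\end{proposition}

\begin{proof}
For $J\subseteq S_1$, put
\[
\chi_J:=\prod_{\p\in J\cup S_2}\chi_\p,\qquad
\FF_J:=\prod_{\p\in J\cup S_2}\FF_\p\times\prod_{\p\in S_1\setminus J}\OO_\p,\qquad
\Lambda_J:=\int_{\FF_J}\chi_J\,d\lambda .
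\]
Let $I\subseteq J$, $\p\in J\setminus I$ and $J'=J\setminus\{\p\}$. Then $\FF_{J'}$ is the disjoint union of $\FF_J$ and $t_\p\FF_{J'}$, so the invariance of $\lambda$ gives
\[
\int_{\FF_J}\chi_I\,d\lambda=\bigl(1-\chi_I(t_\p)\bigr)\int_{\FF_{J'}}\chi_I\,d\lambda .
\]
Expanding the product on the left below, and applying this to each $\p\in J\setminus I$, we get
\[
\int_{\FF_J}\chi_\varnothing\prod_{\p\in J}(\chi_\p-1)\,d\lambda
=\Lambda_J+\sum_{I\subsetneq J}\Lambda_I\prod_{\p\in J\setminus I}\bigl(\chi_I(t_\p)-1\bigr).
\]
The left-hand side has norm at most $\varepsilon^{\#J}$ by \eqref{bound}, and $|\chi_I(t_\p)-1|_p\le\varepsilon$. By induction on $\#J$, it follows that $\|\Lambda_J\|\le\varepsilon^{\#J}$. Now take $J=S_1$.
\end{proof}

\section{$\boldsymbol p$-adic L-functions of automorphic forms}\label{Lfunctions}

Let $\Ad$ and $\II$ be the adeles and ideles of $F$; superscripts indicate omitted places. Let $\pi=\bigotimes_v\pi_v$ be a cuspidal automorphic representation of $G(\Ad)$ such that
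\begin{itemize}
\item $\pi_v\cong\sigma(|\cdot|_v^{1/2},|\cdot|_v^{-1/2})$ for all $v|\infty$, in the notation of \cite{JL} (``weight 2'');
\item $\pi_\p$ is ordinary for all $\p|p$.
\end{itemize}
Its central character $\chi_Z$ is trivial at infinity, hence of finite order. Let $R$ contain the values of $\chi_Z$ and all the $\alpha_\p$. We take for $S_1$ the set of $\p|p$ at which $\pi_\p$ is the Steinberg representation, so that $\alpha_\p=1$ for $\p\in S_1$.

Let $G(F)^+$ be the group of matrices with totally positive determinant, and put $\Gamma:=G(F)^+/Z(F)$. It contains $E'\times T$ via $y\mapsto[y]$. We now supply the remaining data for proposition \ref{key}.

\subsection{Whittaker model}\label{whittaker}

Choose a character $\psi$ of $\Ad/F$ whose components above $p$ are as in chapter \ref{local}, and realize each $\pi_v$ in its Kirillov model. The cusp form $\varphi$ attached to a vector $\bigotimes_v\phi_v$ satisfies $\varphi([x])=\sum_{\zeta\in F^*}\prod_v\phi_v(\zeta x_v)$. Its Mellin transform is entire in $s$, and for a character $\chi$ of $\II/F^*$ and $\operatorname{Re}s\gg0$ we have (\cite{JL}, \S11)
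\begin{equation}\label{mellin}
\int_{\II/F^*}\varphi([x])\chi(x)|x|^s\,d^\times x=\prod_v\Zt(\phi_v,\chi_v|\cdot|_v^s).
\end{equation}

Away from $p$ we use the standard vectors $\xi_v$. For finite $v$, let $\xi_v$ be the Kirillov function of the new vector, taken with respect to an unramified additive character. It lies in our model, since the space of Kirillov functions does not depend on $\psi_v$, and it is $\OO_v^*$-invariant. For $v|\infty$, write $\psi_v(x)=\exp(2\pi i\operatorname{Tr}_{F_v/\RR}(c_vx))$, and let $\xi_v(y)$ be a constant multiple of
\[
1_{y>0}\,|c_vy|\,e^{-2\pi|c_vy|}\quad(v\text{ real}),\qquad|c_vy|^2K_0(4\pi|c_vy|)\quad(v\text{ complex}).
\]
Here $|\cdot|$ is the usual absolute value and $K_0$ is the Bessel function. The first vector has weight $2$ or $-2$ under $\SO(2)$, according to the sign of $c_v$. The second is the vector of weight zero in the three-dimensional $\SU(2)$-type (\cite{JL}, \S\S5--6; \cite{We}). Up to constants and the factor $|c_v|_v^{-s}$, their Mellin transforms are $(2\pi)^{-s-1}\Gamma(s+1)$ and its square. We can therefore scale the $\xi_v$ so that
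\begin{equation}\label{away}
\Zt(\xi_v,\chi_v|\cdot|_v^s)=|c_v|_v^{-s}\,L(s+\half,\pi_v\otimes\chi_v)\qquad(v\nmid p)
\end{equation}
for every character $\chi$ of $\GG_p$ of finite order, where $c_v:=1$ for finite $v$. We regard such a $\chi$ as a character of $\II/F^*$ through the reciprocity map $\varrho:\II\to\GG_p$.

\subsection{A module of finite type}

Let $\xi^p:=\bigotimes_{v\nmid p\infty}\xi_v$, and let $K^p$ be its stabilizer in $\prod_{v\nmid p\infty}G(\OO_v)$. Put
\[
P^p:=R[G(\Ad^{p,\infty})]\otimes_{R[K^pZ(\Ad^{p,\infty})]}R\xi^p,\qquad\mathbf e^p:=1\otimes\xi^p .
\]
With the modules $M_\p$ of section \ref{hecke}, define
\[
M:=P^p\otimes\bigotimes_{\p|p}M_\p,\qquad N:=\Div_0(\PP^1(F))\otimes M,
\]
where $\Div_0$ denotes the divisors of degree zero. There is a natural $G(\Ad^\infty)$-map $M\to\pi^\infty$. The group $Z(F)$ acts trivially on $M$, because $\chi_Z$ is trivial on $F^*$ and at infinity. So $N$ is an $R[\Gamma]$-module.

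For $a\in\II^{p,\infty}$, and with $\delta:=\bigotimes_\p\delta_\p$, put
\[
\iota_a:\Cc\to N,\qquad f\mapsto\bigl((\infty)-(0)\bigr)\otimes[a]\mathbf e^p\otimes\delta(f).
\]
The elements of $E'\times T$ fix $0$ and $\infty$, and are units at all finite places outside $S_1$. Since $\alpha_\p=1$ on $S_1$, \eqref{equivariance} shows that $\iota_a$ is $(E'\times T)$-equivariant.

\begin{lemma}\label{finite}
$N$ is of type $\FP$ over $R[\Gamma]$.
\end{lemma}

\begin{proof}
For any $R$-module $A$, lemma \ref{injective} gives an exact sequence
\[
0\to P_\p\otimes_R A\to P_\p\otimes_R A\to M_\p\otimes_R A\to0 .
\]
Applying (R2) to one prime at a time, we may replace $M$ by $P:=P^p\otimes\bigotimes_\p P_\p$. By (R2) again, it then suffices to treat $P$ and $\Div(\PP^1(F))\otimes P$.

These are direct sums of free $R$-modules of rank one that are permuted by $\Gamma$. The summands are indexed by $X:=\PGL_2(\Ad^\infty)/K$ and by $\PP^1(F)\times X$, respectively, for a compact open subgroup $K$. In both cases there are finitely many orbits, by the finiteness of class numbers and of the number of cusps. The stabilizers are arithmetic subgroups of $\PGL_2(F)$ or of a Borel subgroup. So both modules are finite sums of modules induced from rank one modules over arithmetic groups, and (R3) and (R2) apply.
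\end{proof}

\subsection{Upper half-space and the Eichler-Shimura map}

Let $v_0,\dots,v_d$ be the infinite places. Let $\HH_i:=F_{v_i}\times\RR_+^*$ be the upper half-plane or half-space at $v_i$, with base point $o=(0,1)$, so that $\mat yx01o=(x,y)$. Put
\[
\HH:=\HH_1\times\dots\times\HH_d,\qquad Y:=\prod_{i=1}^d\bigl(\{0\}\times\RR_+^*\bigr)\subseteq\HH .
\]
(Both are points if $d=0$.) The group $\Gamma$ acts on each $\HH_i$. By Dirichlet's unit theorem, $E'$ acts on $Y$ as a lattice of translations in logarithmic coordinates.

We recall the differential forms attached to $\pi$ (\cite{We}; \cite{BW}, II.3 and VII.2). The tangent space of $\HH_i$ at $o$ is the space $\mathfrak s_i$ of traceless symmetric, resp.\ hermitian, matrices. By the description of $\xi_{v_i}$ above, there is an $\SO(2)$-, resp.\ $\SU(2)$-equivariant map $\eta_i:\mathfrak s_i\to\pi_{v_i}$ sending $\operatorname{diag}(\half,-\half)$ to $\xi_{v_i}$. It is a relative Lie algebra cocycle, since $\pi_{v_i}$ is unitary and killed by the Casimir operator.

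So each $w\in\pi^\infty$ gives a form $\omega_w$ on $\HH_0\times\HH$ that has degree one, and is closed, in each of the $d+1$ variables. For $g\in G(F_\infty)^+$ and $X_i\in\mathfrak s_i$, its value on the tangent vectors $gX_0,\dots,gX_d$ is the value at $g$ of the cusp form attached to $\bigotimes_i\eta_i(X_i)\otimes w$. As cusp forms are left $G(F)$-invariant,
\begin{equation}\label{invariance}
\gamma^*\omega_{\gamma w}=\omega_w\qquad(\gamma\in\Gamma).
\end{equation}

For $\sigma\in\Ch_d(\HH)$, the integral $\int_\sigma\omega_w$ is a closed 1-form on $\HH_0$. By Stokes' theorem, it is zero if $\sigma$ is a boundary. Let $\Phi_{\sigma,w}$ be a primitive of this 1-form. Cusp forms decrease rapidly, so its coefficients at $(x,y)$ are $O(y^{-k})$ as $y\to\infty$, for all $k$ and uniformly in $x$. Hence $\Phi_{\sigma,w}$ has one and the same limit along all geodesics ending at $\infty$. By \eqref{invariance}, it likewise has a limit $\Phi_{\sigma,w}(b)$ at every cusp $b\in\PP^1(F)$. For $m\in M$ with image $w\in\pi^\infty$, put
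\[
\kappa\bigl(\sigma\otimes((b)-(b'))\otimes m\bigr):=\Phi_{\sigma,w}(b)-\Phi_{\sigma,w}(b').
\]
This defines a $\Gamma$-invariant map $\kappa:\Ch_d(\HH)\otimes N\to\CC$ that vanishes on boundaries.

For $f\in C_c^0(F_p,\CC)$, let $\varphi_f$ be the cusp form attached to $\bigotimes_{v\nmid p}\xi_v\otimes\xi_f$, where $\xi_f$ is the image of $\delta(f)$ in $\bigotimes_{\p|p}\pi_\p$. On the line $\{0\}\times\RR_+^*$, the vector field $y\,\partial/\partial y$ corresponds to $\operatorname{diag}(\half,-\half)$. For a suitable choice of orientation and $E'$-invariant $f\in\Cc$, we therefore have
\begin{equation}\label{period}
\kappa(D\otimes\iota_af)=\int_{(\RR_+^*)^{d+1}/E'}\varphi_f([ay])\,d^\times y ,
\end{equation}
where $E'$ acts through its absolute values.

\subsection{$p$-adic measures of automorphic forms}

The characters of finite order form a basis of $C_c^0(\GG_p,\CC)$. So there is a unique distribution $\mu_\pi$ on $\GG_p$ with the {\it interpolation property}
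\begin{equation}\label{interpolation}
\int_{\GG_p}\chi\,d\mu_\pi=\tau(\chi)\prod_{\p|p}e(\pi_\p,\chi_\p)\cdot L(\half,\pi\otimes\chi)
\end{equation}
for all such $\chi$. Here $\tau(\chi):=\prod_{\p|p}\tau(\chi_\p)$, and the L-function includes its archimedean factors. The {\it sign} of $\chi$ is its restriction to $F_\infty^*$. For a sign $\epsilon$, let $\mu_{\pi,\epsilon}$ be the distribution that agrees with $\mu_\pi$ on the characters of sign $\epsilon$ and vanishes on the others.

\begin{theorem}\label{measure}
Let $\mathcal A\subseteq\II^{p,\infty}$ be a set of representatives of the narrow class group.

(a) There are $T$-invariant $p$-adic measures $\lambda_a$ on $F_p$, for $a\in\mathcal A$, such that
\begin{equation}\label{formula}
\int_{\GG_p}g\,d\mu_\pi=\sum_{a\in\mathcal A}\int_\FF g(\varrho(ax))\,\lambda_a(dx)
\end{equation}
for all locally constant $g$. In particular, $\mu_\pi$ is a $p$-adic measure.

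(b) For each sign $\epsilon$, there is an $\Omega_\epsilon\in\CC^*$ such that the values of $\mu_{\pi,\epsilon}$ on compact open sets lie in $\Obar\,\Omega_\epsilon$.
\end{theorem}

\begin{proof}
(a) By lemma \ref{finite}, proposition \ref{key} applies to $\kappa$ and $\iota_a$. Let $\lambda_a$ be the resulting measure. It suffices to prove \eqref{formula} for $g=\chi$ a character of finite order, up to a non-zero constant independent of $\chi$.

Put $f:=\chi|_{F_p^*}\cdot1_\FF$. This function is $E'$-invariant, since $\chi$ is trivial on $F^*$ and $\chi_v$ is trivial on $E'$ for $v\nmid p$. Applying proposition \ref{key} and \eqref{period} to the level sets of $f$, we see that the right-hand side of \eqref{formula} equals
\[
\sum_{a\in\mathcal A}\chi(a)\int_{(\RR_+^*)^{d+1}/E'}\varphi_f([ay])\,d^\times y .
\]
Let $\mathcal K\subseteq\II$ be the product of the groups $\OO_v^*$ at the finite places and the unit circles at the complex places. By \eqref{equivariance} and the choice of the $\xi_v$, the function $\varphi_f([x])\chi(x)$ on $\II$ is invariant under $F^*\mathcal K$. The components of $\II/F^*\mathcal K$ are indexed by $\mathcal A$, and each is the quotient of $(\RR_+^*)^{d+1}$ by the totally positive units. So the sum above is a fixed positive multiple of
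\[
\int_{\II/F^*}\varphi_f([x])\chi(x)\,d^\times x .
\]
For $\p\in S_1$, the set $\FF_\p$ is the union of the $\varpi_\p^j\OO_\p^*$ with $0\le j<h$. Write $\chi_s:=\chi|\cdot|^s$. For $\operatorname{Re}s\gg0$, formulas \eqref{mellin} and \eqref{away} and proposition \ref{zeta} give
\[
\int_{\II/F^*}\varphi_f([x])\chi_s(x)\,d^\times x
=C(s)\prod_{\p|p}\tau(\chi_{s,\p})\,e(\pi_\p,\chi_{s,\p})\cdot L(s+\half,\pi\otimes\chi),
\]
where $C(s)=\prod_{v|\infty}|c_v|_v^{-s}\prod_{\p\in S_1}\sum_{j=0}^{h-1}q_\p^{js}$. Both sides are entire. At $s=0$ we obtain $h^n$ times the right-hand side of \eqref{interpolation}, as required.

(b) We use the algebraicity theorem for critical values (\cite{Hi}; see also \cite{Ra}): there is an $\Omega_\epsilon\in\CC^*$ such that $L(\half,\pi\otimes\chi)\in\Qbar\,\Omega_\epsilon$ for all Hecke characters $\chi$ of finite order and sign $\epsilon$. The other factors in \eqref{interpolation} are algebraic, so the values of $\mu_{\pi,\epsilon}$ lie in $\Qbar\,\Omega_\epsilon$. They are $p$-adically bounded by (a), because $\mu_{\pi,\epsilon}$ is a rational linear combination of translates of $\mu_\pi$ by the finite group $\varrho(F_\infty^*)$. It remains to rescale $\Omega_\epsilon$.
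\end{proof}

\begin{remark}\label{compare}
In \cite{De}, boundedness and part (b) are deduced from the integrality of an auxiliary cohomology class, which is not needed here.

Put $\nu_\p:=\chi_Z(\varpi_\p)$. If $\nu_\p=1$ for all $\p|p$, in particular for elliptic curves, then \eqref{interpolation} is the interpolation formula of \cite{De}, with $\alpha_{\p,1}$ taken to be the unit root $\alpha_\p$. So the two measures coincide.

In general, the local integral in the arXiv version of \cite{De} has $\alpha_\p/\nu_\p$ where we have $\alpha_\p$, and this has to be corrected as in definition \ref{ordinary}. To see this, let $F=\QQ$ and let $\pi_p$ be spherical with $\nu_p\ne1$. On characters of conductor $p^c>1$, the two formulas differ by the factor $\nu_p^c$. Suppose that both defined $p$-adic measures. Their difference would kill all characters for which $c$ is a positive multiple of the order of $\nu_p$, so it would be zero by the Weierstrass preparation theorem. Then $L(\half,\pi\otimes\chi)$ would vanish whenever $\nu_p^c\ne1$. But by Rohrlich's theorem \cite{Ro}, it vanishes for only finitely many $\chi$ of $p$-power conductor.
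\end{remark}

\subsection{Vanishing order of the $p$-adic L-function}

Let $\ell_1,\dots,\ell_t:\GG_p\to2p\ZZ_p$ be continuous homomorphisms, for instance those belonging to a maximal system of independent $\ZZ_p$-extensions of $F$. For $\ul s\in\ZZ_p^t$, put
\[
\chi_{\ul s}(\gamma):=\prod_{i=1}^t\exp_p(s_i\ell_i(\gamma)),\qquad L_p(\ul s,\pi):=\int_{\GG_p}\chi_{\ul s}\,d\mu_\pi .
\]

\begin{theorem}\label{main}
The function $L_p(\ul s,\pi)$ is given by a power series converging on $\ZZ_p^t$, and has values in a one-dimensional $\CC_p$-vector space. If $n$ is the number of $\p|p$ at which $\pi_\p$ is the Steinberg representation, then
\[
\ord_{\ul s=\ul0}L_p(\ul s,\pi)\ge n,
\]
that is, all partial derivatives of total order less than $n$ vanish at $\ul 0$.
\end{theorem}

\begin{proof}
The exponential series of $\chi_{\ul s}(\gamma)$ converges uniformly in $\ul s$ and $\gamma$, so it can be integrated term by term. The $\ell_i$ kill the finite group $\varrho(F_\infty^*)$. Hence only the component of $\mu_\pi$ with trivial sign contributes, and the values lie in a line by theorem \ref{measure}(b).

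By continuity, \eqref{formula} holds for $g=\chi_{\ul s}$. Choose a norm for which all the $\lambda_a$ satisfy \eqref{bound}. Since $|\chi_{\ul s}-1|_p\le\max_i|s_i|_p$, proposition \ref{zeros} gives
\[
\|L_p(\ul s,\pi)\|\le\max_i|s_i|_p^{\,n}\qquad(\ul s\in\ZZ_p^t).
\]
So the power series has no terms of degree less than $n$.
\end{proof}

Finally, let $E$ be a modular elliptic curve over $F$. This means that $L(E,s)$ and $L(s-\half,\pi)$ have the same local factors, for a cuspidal $\pi$ of weight 2 with trivial central character. Assume that the reduction of $E$ at each $\p|p$ is good ordinary or multiplicative. In the first case $\pi_\p$ is spherical, and $\alpha_\p$ is the unit root of Frobenius. In the second case $\pi_\p$ is special, with $\alpha_\p=1$ for split and $\alpha_\p=-1$ for non-split reduction. So theorem \ref{main} applies to $L_p(E,\ul s):=L_p(\ul s,\pi)$.

\begin{corollary}
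Let $E$ be a modular elliptic curve over a number field $F$, with good ordinary or multiplicative reduction at all primes above $p$. If the reduction is split multiplicative at $n$ of these primes, then
\[
\ord_{\ul s=\ul0}L_p(E,\ul s)\ge n .
\]
\end{corollary}

\end{document}
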